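\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue,
            urlcolor=black]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stable ergodicity of collectively expanding maps]
{A short proof of stable ergodicity for collectively expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson showed that a $C^{1+}$ conservative local diffeomorphism is
non-uniformly expanding and stably ergodic if the logarithm of the conorm
of its derivative has positive average over the preimages of every point.
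We give a short elementary proof. One H\"older estimate for the transfer
operator forces the indicator function of an invariant set to agree almost
everywhere with a continuous function, which is constant by connectedness.
The same argument shows that these maps are exact.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two questions about a non-invertible volume-preserving
map. Does it expand in all directions along typical orbits? Is it ergodic
in a way that survives perturbation? Andersson \cite{And26} recently found
one condition on preimages under which both answers are positive, and he
verified it for certain maps of tori whose linear models have contracting
directions. Our purpose is to give a simpler proof of his criterion.

Let $M$ be a closed connected Riemannian manifold with distance $d$ and
normalized volume $m$. A $C^1$ local diffeomorphism $f:M\to M$ is
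\emph{conservative} if $f_*m=m$, and it is $C^{1+}$ if $Df$ is H\"older
continuous with some positive exponent. We write $\m(B)=\|B^{-1}\|^{-1}$
for the conorm of a linear isomorphism $B$. Following \cite{And26}, we call
a conservative $f$ \emph{collectively expanding} if there is $n\geq1$ such
that $F=f^n$ obeys
\begin{equation}\label{eq:CE}
	\sum_{x'\in F^{-1}(x)}\frac{\log\m(DF(x'))}{|\det DF(x')|}>0
	\qquad\text{for all }x\in M.
\end{equation}
We call $f$ \emph{non-uniformly expanding} if, for some iterate $F$,
\begin{equation}\label{eq:NUE}
	\limsup_{k\to\infty}\frac1k\sum_{j=0}^{k-1}
	\log\|DF(F^j(x))^{-1}\|<0
	\qquad\text{for $m$-almost all }x.
\end{equation}
Finally, $f$ is \emph{stably ergodic} if it has a $C^1$ neighborhood in
which every conservative $C^{1+}$ map is ergodic with respect to $m$. No
uniformity is required of the H\"older exponents or constants of the
nearby maps.

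\begin{theorem}[{Andersson \cite[Theorem 1.3]{And26}}]\label{thm:main}
Let $f:M\to M$ be a conservative local diffeomorphism of class $C^{1+}$.
If $f$ is collectively expanding, then it is non-uniformly expanding and
stably ergodic.
\end{theorem}

\begin{remark}
Our proof uses only that $f$ is $C^1$ and that $|\det Df|$ is H\"older
continuous, and the same goes for the perturbations. It therefore covers
$C^1$ maps with constant Jacobian. Some assumption beyond $C^1$ is needed,
since Quas \cite{Qua96} constructed a conservative $C^1$ expanding circle
map which is not ergodic.
\end{remark}

The idea of the proof is that the transfer operator fixes the indicator
function of an invariant set, while it improves the H\"older constant of
any approximation to that function. The indicator function is therefore a
limit of functions with a common H\"older bound, and on a connected
manifold this leaves only the constants $0$ and $1$. The tools required
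are path lifting, the Arzel\`a--Ascoli theorem and Birkhoff's theorem.

\medskip

The original proof of ergodicity \cite[Sections 4.2--4.4]{And26} takes
place in the inverse limit of $f$. Azuma's inequality and a lemma of
Alves--Bonatti--Viana \cite{ABV00} produce local unstable manifolds of
uniform size. A distortion bound and a stopped martingale then give a local
product structure for the lifted measure, and a Hopf argument concludes.
None of these steps is needed here. We do keep two observations from that
paper: condition \eqref{eq:CE} is a positivity statement for the transfer
operator, and it passes from the logarithm of the conorm to a small power.
Andersson uses the first to obtain \eqref{eq:NUE}, and the second to
compare his condition with Tsujii's virtual expansion \cite{Tsu23}; see
\cite[Sections 4.1 and 4.5]{And26}.

The techniques we use are classical. Lemma~\ref{lem:holder} is an
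inequality of Doeblin--Fortet, or Lasota--Yorke, type \cite{DF37,LY73}.
Logarithmic contraction on average, with place-dependent weights, was
studied for iterated function systems by Barnsley--Demko--Elton--Geronimo
\cite{BDEG88}. The closest form of our estimate that we know is in
Ladjimi--Peign\'e \cite[Section 2.2]{LP17}. There the branches are globally
defined, and the estimate is followed by quasi-compactness and a martingale
argument. Kloeckner \cite[Section 3]{Klo17} has a version for equally
weighted inverse branches. Our way of concluding is an elementary instance
of a principle of Hairer--Mattingly \cite{HM06}: asymptotic smoothing
separates the supports of distinct ergodic measures. For its combination
with connectedness and full support, see \cite{HM18}. What we add is the
observation that these ideas give Theorem~\ref{thm:main} directly, with no
spectral theory. No result of the cited papers is used in the proof.

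The choice of H\"older functions matters. For $C^\infty$ maps, Tsujii's
theory works in Sobolev spaces of small positive order and yields finitely
many ergodic components. Those spaces contain nontrivial indicator
functions, so regularity alone does not give ergodicity. In the related
setting of random diffeomorphisms, DeWitt--Dolgopyat--Zhang \cite{DDZ26}
overcome this difficulty with a multilinear Kakeya estimate. Condition
\eqref{eq:CE} controls all directions at once, which allows us to stay
among continuous functions.

\subsection*{Use of AI tools}
This note, including its proofs, was written by Claude, an AI model
developed by Anthropic.


\section{The transfer operator}

In this section we prove the one estimate on which Theorem~\ref{thm:main}
rests. We fix a conservative $C^{1+}$ local diffeomorphism $F$ satisfying
\eqref{eq:CE}, and put
\[
	p=|\det DF|^{-1},\qquad \varphi=\log\m(DF).
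\]

\subsection{Averaging over preimages}

Since $M$ is closed and connected, $F$ is a covering map with a finite
number $N$ of sheets. For a bounded Borel function $u$, let
\[
	\cL u(x)=\sum_{x'\in F^{-1}(x)}p(x')\,u(x').
\]
The operator $\cL$ is positive and preserves continuity. A change of
variables gives $\int\cL u\,dm=\int u\,dm$, and conservativity means that
$\cL1=1$. Hence $\cL$ preserves the set of functions with values in
$[0,1]$, and
\begin{equation}\label{eq:basic}
	\|\cL u\|_{L^1}\leq\|u\|_{L^1},\qquad \cL(u\circ F)=u.
\end{equation}
Condition \eqref{eq:CE} says that the continuous function $\cL\varphi$ is
positive. We fix $c>0$ with $\cL\varphi\geq2c$.

\subsection{A H\"older estimate}

For $0<s\leq1$, write
\[
	[u]_s=\sup_{x\neq y}\frac{|u(x)-u(y)|}{d(x,y)^s}.
\]

\begin{lemma}\label{lem:holder}
There are $s,\theta\in(0,1)$ and $C>0$ such that
\[
	[\cL u]_s\leq\theta\,[u]_s+C
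\]
for every $s$-H\"older function $u:M\to[0,1]$.
\end{lemma}

\begin{proof}
Put $\psi=c-\varphi$, so that $\cL\psi\leq-c$. Since $e^t\leq1+t+t^2$ for
$|t|\leq1$, every sufficiently small $s>0$ satisfies
\begin{equation}\label{eq:moment}
	\cL(e^{s\psi})\leq\theta:=1-sc+s^2\|\psi\|_\infty^2<1.
\end{equation}
Fix such an $s<1$, small enough that also $[p]_s<\infty$. Let
$K=\max_M\|DF^{-1}\|$, and choose $\delta>0$ so that
$|\varphi(z)-\varphi(w)|\leq c$ whenever $d(z,w)\leq K\delta$.

Take $x,y\in M$ at distance $r\leq\delta$, and lift a shortest path from
$x$ to $y$ through $F$. The $N$ lifts join the preimages $x_1,\dots,x_N$ of
$x$ bijectively to the preimages $y_1,\dots,y_N$ of $y$. Each lift has
length at most $Kr\leq K\delta$, so along the $i$-th one we have
$\|DF^{-1}\|=e^{-\varphi}\leq e^{\psi(x_i)}$. Thus
\[
	d(x_i,y_i)\leq Kr
	\qquad\text{and}\qquad
	d(x_i,y_i)\leq e^{\psi(x_i)}r.
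\]
Using $0\leq u\leq1$ and \eqref{eq:moment}, we obtain
\begin{align*}
	|\cL u(x)-\cL u(y)|
	&\leq\sum_i p(x_i)\,|u(x_i)-u(y_i)|+\sum_i|p(x_i)-p(y_i)|\\
	&\leq[u]_s\,r^s\sum_i p(x_i)\,e^{s\psi(x_i)}+N[p]_s(Kr)^s\\
	&\leq\bigl(\theta\,[u]_s+NK^s[p]_s\bigr)\,r^s.
\end{align*}
If instead $r=d(x,y)>\delta$, then
$|\cL u(x)-\cL u(y)|\leq1\leq\delta^{-s}r^s$. The lemma follows with
$C=NK^s[p]_s+\delta^{-s}$.
\end{proof}


\section{Collectively expanding maps}

We now prove Theorem~\ref{thm:main}. Let $f$ be as in its statement, and
apply the previous section to an iterate $F=f^n$ satisfying \eqref{eq:CE}.
There are three things to check:
\begin{enumerate}
	\item $F$, and with it $f$, is ergodic;
	\item $F$ satisfies \eqref{eq:NUE};
	\item collective expansion persists under small conservative $C^1$
		perturbations.
\end{enumerate}

\subsection{Ergodicity}

By the Arzel\`a--Ascoli theorem, the set
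\[
	\cK=\Bigl\{v:M\to[0,1]\ :\ [v]_s\leq1+\frac{C}{1-\theta}\Bigr\}
\]
is compact in the uniform topology. For a Lipschitz function
$u:M\to[0,1]$, iterating Lemma~\ref{lem:holder} gives
$[\cL^ku]_s\leq\theta^k[u]_s+C/(1-\theta)$. Therefore
\begin{equation}\label{eq:absorb}
	\cL^ku\in\cK\quad\text{for all large }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}: ergodicity]
Let $I$ be a Borel set with $F^{-1}(I)=I$, and let $\chi_I$ be its
indicator function. By \eqref{eq:basic}, $\cL\chi_I=\chi_I$. Given
$\epsilon>0$, choose a Lipschitz function $u:M\to[0,1]$ with
$\|u-\chi_I\|_{L^1}<\epsilon$. Then
\[
	\|\cL^ku-\chi_I\|_{L^1}=\|\cL^k(u-\chi_I)\|_{L^1}<\epsilon
\]
for every $k$. By \eqref{eq:absorb}, $\chi_I$ lies in the $L^1$ closure of
$\cK$. As $\cK$ is compact, $\chi_I$ agrees almost everywhere with some
$v\in\cK$.

The continuous function $v(1-v)$ vanishes almost everywhere, hence
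everywhere. Since $M$ is connected, $v\equiv0$ or $v\equiv1$, that is,
$m(I)\in\{0,1\}$. So $F$ is ergodic. Every $f$-invariant set is
$F$-invariant, so $f$ is ergodic too.
\end{proof}

\subsection{Non-uniform expansion}

This is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}: non-uniform expansion]
Since $F$ is ergodic, Birkhoff's theorem gives, for almost every $x$,
\[
	\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\log\|DF(F^j(x))^{-1}\|
	=-\int\varphi\,dm=-\int\cL\varphi\,dm\leq-2c.\qedhere
\]
\end{proof}

As the conorm is supermultiplicative, it follows that all Lyapunov
exponents of $f$ are at least $2c/n$ almost everywhere.

\subsection{Conservative perturbations}

It remains to see that \eqref{eq:CE} is an open condition.

\begin{proof}[Proof of Theorem~\ref{thm:main}: stability]
Every map $g$ sufficiently $C^1$ close to $f$ is a local diffeomorphism.
We claim that, if $g$ is close enough, then $g^n$ satisfies \eqref{eq:CE}.
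Otherwise there are $g_j\to f$ in the $C^1$ topology and points $z_j$ at
which the sum in \eqref{eq:CE}, formed with $G_j=g_j^n$, is not positive.
We have $G_j\to F$ in the $C^1$ topology, and we may assume that
$z_j\to x$.

Surround the $N$ points of $F^{-1}(x)$ by small disjoint balls. For large
$j$, the inverse function theorem gives exactly one point of
$G_j^{-1}(z_j)$ in each ball, and by compactness there are none outside the
balls. These points converge to the centers of the balls. The sums for
$(G_j,z_j)$ therefore converge to the sum for $(F,x)$, which is positive.
This contradiction proves the claim.

Every conservative $C^{1+}$ map in some $C^1$ neighborhood of $f$ is thus
collectively expanding, and hence ergodic by the first part of the proof.
\end{proof}

\subsection{Exactness}

The proof of Theorem~\ref{thm:main} is complete. We end by noting that the
same argument gives more than ergodicity. Recall that $f$ is \emph{exact}
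if $m(I)\in\{0,1\}$ for every set $I$ which, for each $k\geq1$, is the
preimage of a Borel set under $f^k$. Exact maps are mixing.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, the map $f$ is exact.
\end{proposition}

\begin{proof}
Suppose that $I=F^{-k}(I_k)$ for each $k$, with $I_k$ Borel. By
\eqref{eq:basic}, $\cL^k\chi_I=\chi_{I_k}$. Given $\epsilon>0$, take a
Lipschitz function $u:M\to[0,1]$ with $\|u-\chi_I\|_{L^1}<\epsilon$, and
take $k$ such that $v=\cL^ku$ belongs to $\cK$. Since
$v(1-v)\leq\min\{v,1-v\}\leq|v-\chi_{I_k}|$, we have
\[
	\int v(1-v)\,dm<\epsilon
	\qquad\text{and}\qquad
	\Bigl|\int v\,dm-m(I)\Bigr|<\epsilon.
\]
By compactness, some $v\in\cK$ satisfies $\int v(1-v)\,dm=0$ and
$\int v\,dm=m(I)$. As before, $v\equiv0$ or $v\equiv1$.
\end{proof}


\begin{thebibliography}{BDEG88}

\bibitem[ABV00]{ABV00}
J.~F. Alves, C.~Bonatti, and M.~Viana.
SRB measures for partially hyperbolic systems whose central direction is
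mostly expanding.
\emph{Invent. Math.}, 140:351--398, 2000.

\bibitem[And26]{And26}
M.~Andersson.
Stably ergodic endomorphisms with positive Lyapunov exponents.
arXiv:2610.17000, 2026.

\bibitem[BDEG88]{BDEG88}
M.~F. Barnsley, S.~G. Demko, J.~H. Elton, and J.~S. Geronimo.
Invariant measures for Markov processes arising from iterated function
systems with place-dependent probabilities.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 24:367--394, 1988.

\bibitem[DDZ26]{DDZ26}
J.~DeWitt, D.~Dolgopyat, and Z.~Zhang.
Ergodicity of (co)expanding on average random dynamical systems.
arXiv:2605.21199, 2026.

\bibitem[DF37]{DF37}
W.~Doeblin and R.~Fortet.
Sur des cha\^{\i}nes \`a liaisons compl\`etes.
\emph{Bull. Soc. Math. France}, 65:132--148, 1937.

\bibitem[HM06]{HM06}
M.~Hairer and J.~C. Mattingly.
Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic
forcing.
\emph{Ann. of Math. (2)}, 164:993--1032, 2006.

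\bibitem[HM18]{HM18}
M.~Hairer and J.~C. Mattingly.
The strong Feller property for singular stochastic PDEs.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:1314--1340, 2018.

\bibitem[Klo17]{Klo17}
B.~R. Kloeckner.
Effective high-temperature estimates for intermittent maps.
arXiv:1704.00586, 2017.

\bibitem[LP17]{LP17}
F.~Ladjimi and M.~Peign\'e.
Iterated function systems with place dependent probabilities and
application to the Diaconis-Friedman's chain on $[0,1]$.
arXiv:1707.07237, 2017.

\bibitem[LY73]{LY73}
A.~Lasota and J.~A. Yorke.
On the existence of invariant measures for piecewise monotonic
transformations.
\emph{Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem[Qua96]{Qua96}
A.~N. Quas.
Non-ergodicity for $C^1$ expanding maps and $g$-measures.
\emph{Ergodic Theory Dynam. Systems}, 16:531--543, 1996.

\bibitem[Tsu23]{Tsu23}
M.~Tsujii.
Virtually expanding dynamics.
\emph{Kyushu J. Math.}, 77:291--298, 2023.

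\end{thebibliography}

\end{document}
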